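# A short proof of the Glück–Krokor theorem on spectra in free Banach lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** A bounded operator $T$ on a complex Banach space $E$ extends to a lattice homomorphism $\overline T$ on the free complex Banach lattice over $E$. Glück and Krokor determined the spectrum of $\overline T$ in five cases. We give a short, elementary proof of their full theorem. A single estimate for a finite geometric series produces all the nonzero spectral values, in all five cases. The proof uses neither the Banach lattice functional calculus nor the spectral theory of lattice homomorphisms.

## 1. Introduction

Free Banach lattices over Banach spaces were introduced by Avilés, Rodríguez and Tradacete [4]. De Hevia and Tradacete [7] constructed the complex version $\mathrm{FBL}_{\mathbb C}[E]$. They showed that $T$ and $\overline T$ have the same spectral radius, that one is invertible exactly when the other is, and that approximate eigenvalues pass from $T$ to $\overline T$. They asked whether $\sigma(T)\subseteq\sigma(\overline T)$ always holds. Glück and Krokor [6] proved this inclusion and then determined $\sigma(\overline T)$ completely.

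If $r(T)=0$, then $r(\overline T)=0$. Otherwise we can rescale, so **we assume throughout that $r(T)=1$.** Let $\mathbb T$ be the unit circle and put
$$q(T)=\inf\{|\mu|:\mu\in\sigma(T)\setminus\{0\}\}.$$
As in [6], $T$ is *essentially a root of unity* if $T^n$ is a projection for some $n\ge1$. We say that $0$ is *at most a pole* for $T$ if $0\notin\sigma(T)$ or $0$ is a pole of the resolvent of $T$. Define
$$
G=\begin{cases}\text{the group generated by }\sigma(T)\setminus\{0\}&\text{if $T$ is essentially a root of unity,}\\ \mathbb T&\text{otherwise,}\end{cases}
$$
$$
\rho=\begin{cases}q(T)&\text{if $0$ is at most a pole for $T$,}\\ 0&\text{otherwise.}\end{cases}
$$

**Theorem** (Glück–Krokor [6, Theorem 10.4]). *For every bounded operator $T$ on a complex Banach space with $r(T)=1$,*
$$\sigma(\overline T)=[\rho,1]\,G\ \cup\ \bigl(\sigma(T)\cap\{0\}\bigr).$$

If $T^n$ is a projection, then $T^n(T^n-I)=0$. In that case $G$ is a finite subgroup of $\mathbb T$, the point $0$ is at most a pole, and $\rho=1$. The formula is therefore exactly the list of five cases in [6]:

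| | $T$ essentially a root of unity | all other $T$ |
|---|---|---|
| $0\notin\sigma(T)$ | $G$ | $[q(T),1]\,\mathbb T$ |
| $0$ is a pole | $G\cup\{0\}$ | $[q(T),1]\,\mathbb T\cup\{0\}$ |
| $0\in\sigma(T)$ is not a pole | does not occur | the closed unit disc |

### The previous proof

To my knowledge, the only earlier proof is the one in [6]. It combines:

- Scheffold's theorem that lattice homomorphisms have cyclic spectrum [9];
- the Schaefer–Wolff–Arendt theorem on lattice homomorphisms with spectrum $\{1\}$, and results on the centre of a Banach lattice [2, 8];
- a multivariable functional calculus, built on Kakutani's representation theorem [6, §5];
- separate constructions of eigenvectors or approximate eigenvectors for finite groups, for annuli, and for an essential singularity at $0$ [6, Theorems 7.11 and 9.2, Lemma 10.2];
- a separate proof that $\sigma(T)\subseteq\sigma(\overline T)$ [6, Theorem 3.1];
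- a perturbation argument for a pole at $0$ [6, Lemmas 8.1, 8.2 and 10.1].

### What is new

The contribution of this note is a proof that needs none of these ingredients. For a dense set of functionals, we can prescribe the phases of a function along a finite orbit without increasing its modulus (Lemma 1). If $t\theta\notin\sigma(\overline T)$, with $0<t\le1$ and $\theta\in G$, a geometric series then gives two inequalities for the powers of $T/t$ (Lemma 2). These inequalities involve only $E$ and its dual, and they force $t<\rho$ (Lemma 3). The opposite inclusion follows by lifting algebraic identities from $T$ to $\overline T$.

Two ideas are borrowed. Adjusting phases along an orbit is the classical mechanism behind rotation invariance of spectra of weighted composition operators; see [1, 3]. The use of $|\delta_x|\wedge|\delta_y|$, tested at a functional that is large on two given vectors, comes from [6, Lemmas 7.2 and 7.3]. We prove what we need of both.

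## 2. Background

Write $E^*$ for the dual of $E$ and $A^*$ for the Banach space adjoint of an operator $A$. For $x\in E$, let $\delta_x\colon E^*\to\mathbb C$ be the function $\delta_x(\xi)=\xi(x)$.

We use the construction of $X=\mathrm{FBL}_{\mathbb C}[E]$ in [7, §3], identifying a functional with its real part. There $X$ is the closed complex sublattice generated by the $\delta_x$ in the lattice of positively homogeneous functions $f\colon E^*\to\mathbb C$ with finite norm
$$\|f\|=\sup\Bigl\{\sum_{i=1}^N|f(\xi_i)| : N\ge1,\ \sup_{\|x\|\le1}\sum_{i=1}^N|\xi_i(x)|\le1\Bigr\}.$$
We need only three immediate consequences.

**(F1)** $X$ is a complex Banach lattice of positively homogeneous functions on $E^*$, with pointwise operations, and $|f(\xi)|\le\|f\|\,\|\xi\|$.

**(F2)** $\delta_x\in X$ and $\|\delta_x\|=\|x\|$ for all $x\in E$.

**(F3)** For every bounded operator $A$ on $E$, the extension $\overline A\colon X\to X$ is given by $\overline Af=f\circ A^*$, and $\|\overline A\|=\|A\|$.

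For (F3), note that $f\mapsto f\circ A^*$ is a lattice homomorphism of norm at most $\|A\|$ which sends $\delta_x$ to $\delta_{Ax}$. From (F1), (F3) and the spectral radius formula we get
$$\overline{AB}=\overline A\,\overline B,\qquad \overline I=I,\qquad \overline{tA}=t\overline A\quad(t>0),\qquad r(\overline A)=r(A).\tag{1}$$

We also use the polynomial spectral mapping theorem and two textbook facts about a bounded operator $A$ on a Banach space.

**(S1)** The approximate point spectrum $\sigma_{\rm ap}$ is closed, and
$$\sigma(A)=\sigma_{\rm ap}(A)\cup\sigma_{\rm ap}(A^*),\qquad \partial\sigma(A)\subseteq\sigma_{\rm ap}(A)\cap\sigma_{\rm ap}(A^*).$$

**(S2)** If $0$ is not an accumulation point of $\sigma(A)$, then $A=A_0\oplus A_1$ on $E=E_0\oplus E_1$, where $A_0$ is quasinilpotent and $\sigma(A_1)=\sigma(A)\setminus\{0\}$. Here $E_0=\{0\}$ is allowed. The point $0$ is at most a pole exactly when $A_0$ is nilpotent. In particular, if $0$ is a pole, it is an eigenvalue.

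Finally, the group $G$ has the following property, for integers $j,k\ge0$:
$$T^j=T^k\quad\Longrightarrow\quad\theta^j=\theta^k\ \text{ for all }\theta\in G.\tag{2}$$
Indeed, if $T^j=T^k$ with $j<k$, then $T^{k(k-j)}$ is a projection. So $G$ is generated by the nonzero spectral values $\mu$ of $T$, and each of them satisfies $\mu^j=\mu^k$.

## 3. Three lemmas

**Lemma 1.** *For each $n\ge1$ there is a norm dense set $\Omega\subseteq E^*$ with the following property. Given $\xi\in\Omega$, $\theta\in G$ and $0\le f\in X$, there is $g\in X$ such that*
$$|g|\le f\qquad\text{and}\qquad g(T^{*k}\xi)=\theta^kf(T^{*k}\xi)\quad(0\le k<n).$$

*Proof.* Let $J$ be the set of those $k\in\{0,\dots,n-1\}$ for which $T^k$ differs from all earlier powers of $T$. By (2), it suffices to obtain the required values for $k\in J$.

For $j<k$ in $J$, let $\Omega_{jk}$ be the set of $\xi\in E^*$ for which some $z\in E$ satisfies
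$$\operatorname{Re}\xi(T^jz)>0>\operatorname{Re}\xi(T^kz).\tag{3}$$
This set is open. We claim that it is dense.

If $\xi\notin\Omega_{jk}$, the pairs $(a,b)=(\operatorname{Re}\xi(T^jz),\operatorname{Re}\xi(T^kz))$, $z\in E$, form a subspace of $\mathbb R^2$ that misses the quadrant $a>0>b$. Such a subspace lies in the line $a=0$ or in a line $b=ca$ with $c\ge0$. A functional is determined by its real part, so $T^{*j}\xi$ is zero or is an eigenvector of $T^{*(k-j)}$ with an eigenvalue $c\ge0$.

Suppose this holds for all $\xi$ in an open ball. The midpoint of two eigenvectors with different eigenvalues is neither zero nor an eigenvector. By convexity, one value of $c$ therefore serves for the whole ball, and hence $T^k=cT^j$. Since $T$ has a spectral value of modulus one, $c=1$. This contradicts $k\in J$ and proves the claim.

Let $\Omega$ be the intersection of the finitely many dense open sets $\Omega_{jk}$, with $\Omega=E^*$ if $J=\{0\}$. Fix $\xi\in\Omega$ and write $\xi_k=T^{*k}\xi$. For each pair $j<k$ in $J$, choose $z$ as in (3) and put $h_{jk}=\operatorname{Re}\delta_z$ and $h_{kj}=-h_{jk}$. After multiplying each $z$ by a large positive number, we have
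$$h_{jk}(\xi_j)\ge f(\xi_j),\qquad h_{jk}(\xi_k)<0\qquad\text{for all distinct }j,k\in J.$$
For $j\in J$, define
$$g_j=f\wedge\bigwedge_{k\in J\setminus\{j\}}h_{jk}^+ .$$
Then $0\le g_j\le f$, $g_j(\xi_j)=f(\xi_j)$, and $g_j(\xi_k)=0$ for $k\in J\setminus\{j\}$. The $g_j$ are pairwise disjoint because $h_{jk}^+\wedge h_{kj}^+=0$. So $g=\sum_{j\in J}\theta^jg_j$ has the required properties. ∎

**Lemma 2.** *Suppose that $t>0$, $\theta\in G$ and $t\theta\notin\sigma(\overline T)$. Put $A=T/t$. There is $C>0$ such that, for all $x,y\in E$, $\xi\in E^*$ and $0\le m<n$,*
$$\sum_{k=0}^{n-1}|\xi(A^kx)|\le C\|x\|\bigl(\|\xi\|+\|A^{*n}\xi\|\bigr),\tag{4}$$
$$\min\{\|A^mx\|,\|A^my\|\}\le 3C\bigl(\|x\|+\|A^ny\|\bigr).\tag{5}$$

*Proof.* Put $U=\theta^{-1}\overline A=(t\theta)^{-1}\overline T$, $R=(I-U)^{-1}$ and $C=\|R\|$. Fix $n$, take $\xi\in\Omega$, and apply Lemma 1 to $f=|\delta_x|\wedge|\delta_y|$. By positive homogeneity, the resulting $g$ satisfies $(U^kg)(\xi)=f(A^{*k}\xi)$ for $0\le k<n$. Summing the geometric series gives
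$$\sum_{k=0}^{n-1}f(A^{*k}\xi)=(Rg)(\xi)-(RU^ng)(\xi).$$

Since $|g|\le|\delta_x|$, the first term on the right has modulus at most $C\|x\|\|\xi\|$. We bound the modulus of the second term in two ways.

- As $R$ commutes with $U$, it equals $|(Rg)(A^{*n}\xi)|$, which is at most $C\|x\|\|A^{*n}\xi\|$.
- As $|U^ng|\le|\delta_y|\circ A^{*n}=|\delta_{A^ny}|$, it is at most $C\|A^ny\|\|\xi\|$.

Therefore
$$\sum_{k=0}^{n-1}\min\{|\xi(A^kx)|,|\xi(A^ky)|\}\le C\|x\|\|\xi\|+C\min\bigl\{\|x\|\|A^{*n}\xi\|,\ \|A^ny\|\|\xi\|\bigr\}.\tag{6}$$
Both sides are continuous in $\xi$, so (6) holds for every $\xi\in E^*$. Taking $y=x$ gives (4).

For (5), put $u=A^mx$ and $v=A^my$. There is a functional $\xi$ with
$$\|\xi\|\le1,\qquad|\xi(u)|\ge\|u\|/3,\qquad|\xi(v)|\ge\|v\|/3.$$
To see this, choose norm one functionals with $\xi_u(u)=\|u\|$ and $\xi_v(v)=\|v\|$. If neither works, then $|\xi_u(v)|<\|v\|/3$ and $|\xi_v(u)|<\|u\|/3$, so their average works. Insert this $\xi$ in (6) and keep only the term $k=m$. ∎

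**Lemma 3.** *Let $A$ be a bounded operator on $E$ with $r(A)\ge1$ that satisfies (4) and (5). Then $\sigma(A)$ does not meet $\Delta=\{\mu:0<|\mu|\le1\}$, and $0$ is at most a pole for $A$.*

*Proof.* For $\mu\in\mathbb T$, taking the supremum over $\|x\|\le1$ in (4) gives
$$\Bigl\|\sum_{k=0}^{n-1}\mu^{-k}A^{*k}\xi\Bigr\|\le C\bigl(\|\xi\|+\|A^{*n}\xi\|\bigr).$$
Suppose there were unit vectors $\xi_i$ with $A^*\xi_i-\mu\xi_i\to0$. Inserting them and letting $i\to\infty$ would give $n\le2C$ for every $n$. Hence
$$\sigma_{\rm ap}(A^*)\cap\mathbb T=\emptyset.\tag{7}$$
A spectral value of maximal modulus lies in $\partial\sigma(A)\subseteq\sigma_{\rm ap}(A^*)$, so $r(A)>1$.

The powers of $A$ are thus unbounded, and we can fix $m$ and $x$ with $\|A^mx\|=1$ and $3C\|x\|\le\frac12$. Whenever $\|A^my\|=1$ and $n>m$, inequality (5) gives $1\le\frac12+3C\|A^ny\|$. By scaling,
$$\|A^my\|\le6C\|A^ny\|\qquad(y\in E,\ n>m).\tag{8}$$
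Consequently every $\mu\in\sigma_{\rm ap}(A)$ satisfies $|\mu|^m\le6C|\mu|^n$ for all $n>m$. Hence
$$\sigma_{\rm ap}(A)\cap\{\mu:0<|\mu|<1\}=\emptyset.\tag{9}$$

By (7), (9) and (S1), the connected set $\Delta$ misses $\partial\sigma(A)$. It therefore lies entirely inside or entirely outside $\sigma(A)$. A real number slightly smaller than $1$ is outside the closed set $\sigma_{\rm ap}(A^*)$ by (7), and outside $\sigma_{\rm ap}(A)$ by (9). By (S1) it is outside $\sigma(A)$. So $\Delta\cap\sigma(A)=\emptyset$.

Now (S2) applies. For $y\in E_0$ we have $A^ny\to0$, so $A^my=0$ by (8). Thus $A_0$ is nilpotent, and $0$ is at most a pole. ∎

## 4. Proof of the theorem

**The inclusion $\supseteq$.** Let $0<t\le1$ and $\theta\in G$, and suppose that $t\theta\notin\sigma(\overline T)$. Lemmas 2 and 3 apply to $A=T/t$. They show that $0$ is at most a pole for $T$, and that the compact set $\sigma(T)$ has no point $\mu$ with $0<|\mu|\le t$. Hence $\rho=q(T)>t$. So every nonzero point of $[\rho,1]\,G$ belongs to $\sigma(\overline T)$.

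The point $0$ lies in the right-hand side of the formula only if $\rho=0$ or $0$ is a pole. In the first case, $0\in\sigma(\overline T)$ because the spectrum is closed. In the second, $Tx=0$ for some $x\ne0$, and then $\overline T\delta_x=0$.

**The inclusion $\subseteq$.** By (1), $r(\overline T)=1$, and $\overline T$ is invertible if $T$ is. It remains to show that each nonzero $\lambda\in\sigma(\overline T)$ satisfies $|\lambda|\ge\rho$ and $\lambda/|\lambda|\in G$.

*The modulus.* There is nothing to prove unless $0$ is at most a pole. Write $T=T_0\oplus T_1$ as in (S2), with $T_0^m=0$ for some $m\ge1$. Let $D=0\oplus T_1^{-1}$, the Drazin inverse [5] of $T$. Then
$$DT=TD,\qquad T^{m+1}D=T^m,\qquad r(D)=1/\rho.$$
By (1), the same relations hold for $\overline T$ and $\overline D$. In particular,
$$(\overline T-\lambda)\,\overline T^m\overline D=\overline T^m(I-\lambda\overline D).$$
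If $0<|\lambda|<\rho$, then $I-\lambda\overline D$ is invertible, and
$$(\overline T-\lambda)\Bigl(\overline T^m\overline D\,(I-\lambda\overline D)^{-1}-\sum_{k=0}^{m-1}\lambda^{m-1-k}\,\overline T^k\Bigr)=\overline T^m-\bigl(\overline T^m-\lambda^mI\bigr)=\lambda^mI.$$
The two factors commute, so $\lambda\notin\sigma(\overline T)$.

*The phase.* There is nothing to prove unless some power $T^n$, $n\ge1$, is a projection. Then $G$ is the group of $d$-th roots of unity for a divisor $d$ of $n$, and
$$0=T^n(T^n-I)=T^n(T^d-I)\prod_{\omega^n=1,\ \omega\notin G}(T-\omega).$$
Each factor $T-\omega$ in the product is invertible, because $\sigma(T)\subseteq G\cup\{0\}$. So $T^{n+d}=T^n$, and (1) gives $\overline T^{n+d}=\overline T^n$. Every nonzero $\lambda\in\sigma(\overline T)$ therefore satisfies $\lambda^d=1$, that is, $\lambda\in G$. ∎

## 5. Remarks

**Spectral inclusion.** By the definitions, $\sigma(T)\setminus\{0\}\subseteq[\rho,1]\,G$. So the inclusion $\sigma(T)\subseteq\sigma(\overline T)$, which is an ingredient of the proof in [6], is here a corollary.

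**Other lattices.** The proof uses only (F1)–(F3). The same formula therefore gives the spectrum of $f\mapsto f\circ T^*$ on every Banach lattice with these properties. Examples are the free $p$-convex complex Banach lattices, $1\le p\le\infty$, described in [7, §3]. Another is the lattice of all positively homogeneous functions on $E^*$ that are bounded on the unit ball, with the supremum norm over that ball.

**An auxiliary statement in [6].** Case 4 of the original proof invokes [6, Proposition 2.3(b)]. It states that a lattice homomorphism $S$ with $0\in\sigma(S)$ and $\sigma(S)\setminus\{0\}\subsetneq\mathbb T$ is essentially a root of unity. This needs a further hypothesis at $0$. Let $We_k=e_{k+1}/k$ for $k\ge1$ on $\ell^2$. Then $W$ is quasinilpotent but not nilpotent, so the lattice homomorphism $1\oplus W$ on $\mathbb C\oplus\ell^2$ has spectrum $\{0,1\}$, and none of its positive powers is a projection. The proof above does not use that proposition and establishes the theorem as stated in [6].

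## References

1. Y. A. Abramovich, E. L. Arenson and A. K. Kitover, *Banach $C(K)$-modules and operators preserving disjointness*, Pitman Research Notes in Mathematics 277, Longman, 1992.
2. W. Arendt, Spectral properties of Lamperti operators, *Indiana Univ. Math. J.* 32 (1983), 199–215.
3. W. Arendt and D. R. Hart, The spectrum of quasi-invertible disjointness preserving operators, *J. Funct. Anal.* 68 (1986), 149–167.
4. A. Avilés, J. Rodríguez and P. Tradacete, The free Banach lattice generated by a Banach space, *J. Funct. Anal.* 274 (2018), 2955–2977.
5. M. P. Drazin, Pseudo-inverses in associative rings and semigroups, *Amer. Math. Monthly* 65 (1958), 506–514.
6. J. Glück and P. Krokor, The spectrum of operator extensions to free Banach lattices, arXiv:2608.11437 (August 2026).
7. D. de Hevia and P. Tradacete, Free complex Banach lattices, *J. Funct. Anal.* 284 (2023), 109888; arXiv:2207.08090.
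8. H. H. Schaefer, M. Wolff and W. Arendt, On lattice isomorphisms with positive real spectrum and groups of positive operators, *Math. Z.* 164 (1978), 115–123.
9. E. Scheffold, Das Spektrum von Verbandsoperatoren in Banachverbänden, *Math. Z.* 123 (1971), 177–190.
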